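\documentclass[11pt]{amsart}
\usepackage[text={14.5cm,22.8cm},centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\cu}{\square}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L^2_{uloc,\sigma}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short construction of local energy weak solutions]{A short construction of local energy weak solutions to the Navier-Stokes equations in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
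Maekawa, Miura and Prange proved that the Navier-Stokes equations in $\R^3_+$ have a global local energy weak solution whenever the solenoidal initial field is uniformly locally square integrable and vanishes at infinity. We give a short proof of their theorem. It rests on one a priori estimate for Leray's regularized system: the dissipation in the unit cubes where it is not small is controlled by the data in the unit cubes where they are not small. The estimate applies on time intervals of any length, so a single passage to the limit gives the solution. We use neither $\ep$-regularity, nor mild solutions, nor the Stokes semigroup in uniformly local spaces.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Navier-Stokes equations in the half-space,
\begin{equation}\label{e.nse}
\left\{
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\quad\nabla\cdot u=0&&\text{in }(0,\infty)\times\R^3_+,\\
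&u=0&&\text{on }(0,\infty)\times\partial\R^3_+,
\end{aligned}
\right.
\end{equation}
with initial data $u_0$ of possibly infinite energy. For finite energy, global weak solutions were constructed by Leray \cite{L} and Hopf \cite{H}. In $\R^3$, Lemari\'e-Rieusset \cite{LR} allowed all data whose energy in a unit cube tends to zero as the cube goes to infinity; see also Kikuchi and Seregin \cite{KS}. Maekawa, Miura and Prange \cite{MMP} proved the corresponding theorem in $\R^3_+$. Our aim is a simpler proof of that theorem.

The proof in \cite{MMP} has several stages. A solution is built for a short time, with a seven-term decomposition of the pressure based on the uniformly local Stokes theory of \cite{MMP2}. A second round of pressure estimates shows that it decays in space. A Liouville theorem and $\ep$-regularity up to the boundary then give a time at which it is more regular. At that time it is split, in the manner of Calder\'on \cite{C}, into a small part and a part of finite energy. These are continued as a mild solution and as a weak solution of a perturbed system, and the pieces are glued together.

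Later works construct global solutions directly from a priori bounds at large scales: see \cite{FL,BKT,BCT} for $\R^3$, and Bradshaw, Kukavica and O\.za\'nski \cite{BKO} for $\R^3_+$. They need $\int_{|x|<R}|u_0|^2=o(R^2)$, whereas the data of \cite{MMP} satisfy only $o(R^3)$. For such data the method gives local existence only, as noted in \cite{BCT}. We show that a direct construction is nevertheless possible, if the cut-off in the energy identity is adapted to the solution.

\subsection{Definition of local energy weak solutions}

For $k\in\Z^3_+:=\Z^2\times\Z_{\geq0}$ let $\cu_k:=k+(0,1)^3$, and set $\|f\|_{L^2_{uloc}}:=\sup_k\|f\|_{L^2(\cu_k)}$. Let $C^\infty_{c,\sigma}$ be the space of smooth divergence-free fields with compact support in $\R^3_+$. Its closures in $L^2$ and in $L^2_{uloc}$ are denoted by $L^2_\sigma$ and $\cL$. The following is \cite[Definition 1.1]{MMP} on the time interval $(0,\infty)$, with unit cubes in place of unit balls and the boundary condition written out.

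\begin{definition}\label{def}
Let $u_0\in\cL$. A \emph{global local energy weak solution} of \eqref{e.nse} with data $u_0$ is a pair $(u,p)$ with the following properties.

\noindent(i) $u\in L^\infty_{loc}([0,\infty);\cL)$ and $p\in L^{3/2}_{loc}((0,\infty)\times\overline{\R^3_+})$. For $0<\delta<T<\infty$,
\[
\sup_k\|\nabla u\|_{L^2(0,T;L^2(\cu_k))}+\sup_k\|\nabla p\|_{L^{3/2}(\delta,T;L^{9/8}(\cu_k))}<\infty,
\]
and $u(t)$ has zero trace for almost every $t$.

\noindent(ii) For all $\varphi\in C^\infty_c((0,\infty)\times\overline{\R^3_+})^3$ vanishing on $\{x_3=0\}$,
\[
\int_0^\infty\!\!\int_{\R^3_+}-u\cdot\partial_t\varphi+\nabla u:\nabla\varphi-p\,\nabla\cdot\varphi+(u\cdot\nabla u)\cdot\varphi=0.
\]

\noindent(iii) The map $t\mapsto\int u(t)\cdot f$ is continuous on $[0,\infty)$ for every $f\in L^2(\R^3_+)^3$ with bounded support, and $u(t)\to u_0$ in $L^2_{loc}(\overline{\R^3_+})$ as $t\to0$.

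\noindent(iv) For all $\chi\in C^\infty_c((0,\infty)\times\overline{\R^3_+})$ and almost all $t>0$,
\[
\|\chi u(t)\|_{L^2}^2+2\int_0^t\|\chi\nabla u\|_{L^2}^2\leq\int_0^t\!\!\int_{\R^3_+}|u|^2(\partial_s\chi^2+\Delta\chi^2)+(|u|^2+2p)\,u\cdot\nabla\chi^2.
\]
\end{definition}

\subsection{Outline of our results}

We prove the main theorem of \cite{MMP}.

\begin{theorem}\label{t.main}
Every $u_0\in\cL$ is the initial value of a global local energy weak solution of \eqref{e.nse}.
\end{theorem}

The solution is a limit of solutions of Leray's regularized system
\begin{equation}\label{e.reg}
\partial_tu+v\cdot\nabla u-\Delta u+\nabla p=0,\quad\nabla\cdot u=0,\quad u|_{x_3=0}=0,\quad u(0)=a\in C^\infty_{c,\sigma}.
\end{equation}
Here $v:=\omega_\eta*u$, where $u$ is extended by zero and $\omega_\eta$ is a standard mollifier supported in the ball of radius $\eta\in(0,1]$. This system has a global strong solution of finite energy (Lemma \ref{l.reg}). Given $T>0$, set
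\begin{equation}\label{e.defz}
\begin{gathered}
\alpha_k:=\|a\|_{L^2(\cu_k)},\qquad M_\ep(a):=\sum_{\alpha_k>\ep^2}(\alpha_k+\alpha_k^2),\\
A_k:=\sup_{0\leq t\leq T}\|u(t)\|_{L^2(\cu_k)},\qquad z_k:=\alpha_k+\int_0^T\|u\|_{H^1(\cu_k)}^2\,dt.
\end{gathered}
\end{equation}
The new ingredient is the following estimate.

\begin{theorem}\label{t.apriori}
There are absolute constants $T_0,\ep_0\in(0,1]$ and $C$ such that, for $T=T_0$, all $a$ and $\eta$ as above and all $0<\ep\leq\ep_0$,
\begin{gather}
\sum_{z_k>\ep}z_k\leq CM_\ep(a),\label{e.main}\\
\sup_k\,(z_k+A_k)\leq C(1+M_\ep(a)),\qquad\#\{k:A_k>C\ep^{1/2}\}\leq C\ep^{-1}M_\ep(a).\label{e.cons}
\end{gather}
\end{theorem}

The quantity $M_\ep$ stays bounded along any sequence in $C^\infty_{c,\sigma}$ that converges in $L^2_{uloc}$. Since $T_0$ does not depend on the data, scaling gives bounds on every bounded time interval. The counting estimate in \eqref{e.cons} gives the spatial decay of the limit.

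Here is the idea of the proof. Let $X$ be the left side of \eqref{e.main}. We choose a set $S$ of $O(X/\ep)$ cubes which contains those where $z_k>\ep$, and outside which the solution is small. We test the equation with a cut-off equal to $1$ on $S$. Its gradient is supported where the solution is small, so the energy flux is $O(T\ep+\ep^{3/2})$ per cube. The total flux is then $O((T+\ep^{1/2})X)$ and can be absorbed. The pressure needs one more step, because only its differences are small. Its local averages are Lipschitz outside $S$, and we subtract from it a Lipschitz extension of these averages.

Extending a function from the set where a maximal quantity is small is the Lipschitz truncation method of Acerbi and Fusco \cite{AF} and Lewis \cite{Le}. The splitting of the pressure into a Helmholtz part and a harmonic part is as in \cite{MMP}, and our formula for the harmonic part comes from Ukai's reduction of the Stokes system to the heat equation \cite{U}. The final compactness argument is the usual one \cite{LR,KS}. To our knowledge Theorem \ref{t.apriori} is new, as is its analogue in $\R^3$. No result of \cite{MMP,MMP2} is used. We do not discuss the other results of \cite{MMP}, on arbitrary local energy solutions and on blow-up.

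\subsection{Notations}

Indices $j,k,l$ run over $\Z^3_+$, and $\jb k:=1+|k|$. We let $\cu_k^*:=(k+(-1,2)^3)\cap\R^3_+$. If $k_3=0$, then $\Sigma_k$ is the bottom face of $\cu_k$. We fix a cut-off $\chi_0\in C_c^\infty((-1,2)^3;[0,1])$ equal to $1$ on $[-\frac12,\frac32]^3$, and put $\chi_k:=\chi_0(\cdot-k)$. The notation $\lesssim$ hides absolute constants.

For a function space $V$, we write $\{f\}_V$ for the sequence $(\|f\|_{V(\cu_k)})_k$. For functions on the boundary, $\Sigma_k$ replaces $\cu_k$. The mean of $f$ on $\cu_k$ is $\bar f_k$, and
\[
[f]_{jk}:=\Big(\int_{\cu_j^*}\int_{\cu_k^*}|f(x)-f(y)|^2\,dy\,dx\Big)^{1/2}.
\]
This seminorm dominates $\|f-\bar f_k\|_{L^2(\cu_j^*)}$ and $|\bar f_j-\bar f_k|$. For nonnegative sequences we set
\[
(\cA f)_j:=\sum_k\jb{j-k}^{-4}f_k,\qquad(\cB f)_j:=\sum_{k:\,k_3=0}\jb{j-k}^{-3}f_k.
\]
By Lemma \ref{l.AB}, both operators are bounded on $\ell^\infty$, $\cA$ is bounded on $\ell^1$, $\cB$ is of weak type $(1,1)$, and $f\leq\cA f$, $\cA\cA f\lesssim\cA f$.

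\subsection{Overview of the paper}

Section \ref{s.pressure} estimates the pressure of the regularized system. Theorem \ref{t.apriori} is proved in Section \ref{s.apriori} and Theorem \ref{t.main} in Section \ref{s.global}. Appendix \ref{s.tools} states the classical results (C1)--(C5) that we quote, and proves two elementary lemmas.

\section{Pressure estimates}\label{s.pressure}

In this section and the next, $(u,p)$ solves \eqref{e.reg} and $0<T\leq1$. With $z$ as in \eqref{e.defz}, put
\[
Y:=\cA z,\qquad Z:=Y+\cB Y.
\]
Let $F:=u\otimes v$, so that $\nabla\cdot F=v\cdot\nabla u$ and $F(t)\in H^1_0(\R^3_+)$. The H\"older and Sobolev inequalities give
\begin{equation}\label{e.F}
\begin{gathered}
\|F\|_{L^2(\cu_k)}\lesssim\|u\|_{L^2}^{1/2}\|u\|_{H^1}^{3/2},\qquad\|F\|_{W^{1,3/2}(\cu_k)}\lesssim\|u\|_{H^1}^2,\\
\|F\|_{W^{1,9/8}(\cu_k)}\lesssim\|u\|_{L^{18/7}}\|u\|_{H^1}\lesssim\|u\|_{L^2}^{2/3}\|u\|_{H^1}^{4/3},
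\end{gathered}
\end{equation}
where all norms of $u$ are taken on $\cu_k^*$. In particular,
\begin{equation}\label{e.FY}
\int_0^T\|F\|_{L^2(\cu_k)}+\|F\|_{W^{1,3/2}(\cu_k)}\,dt\lesssim Y_k.
\end{equation}

Let $J:=\operatorname{diag}(1,1,-1)$ and extend $F$ by $F(Jx):=JF(x)J$. The extension lies in $H^1(\R^3)$ because $F$ has zero trace. Define the Helmholtz pressure $p_H$ and a force $g$ by
\[
p_H:=(-\Delta)^{-1}\nabla\cdot(\nabla\cdot F),\qquad g:=-\nabla\cdot F-\nabla p_H\qquad\text{in }\R^3.
\]
Then $\nabla\cdot g=0$ and $g(Jx)=Jg(x)$. Hence the restriction of $g$ to $\R^3_+$ is orthogonal to $L^2$ gradients, that is, $g(t)\in L^2_\sigma$. Next let $w$ solve the heat equation
\[
\partial_tw-\Delta w=g\ \text{ in }\R^3_+,\qquad w|_{x_3=0}=0,\qquad w(0)=a,
\]
and put $b:=\partial_3w|_{x_3=0}\in L^2((0,T)\times\partial\R^3_+)$. The harmonic pressure is
\begin{equation}\label{e.harm}
p_{harm}(t,x):=\int_{\partial\R^3_+}\nabla\Gamma(x-y)\cdot b(t,y)\,dy,\qquad\Gamma(x):=\frac1{2\pi|x|}.
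\end{equation}

The results of this section are the following three propositions. The second is used for Theorem \ref{t.apriori}, and the third for the passage to the limit.

\begin{proposition}[Representation]\label{p.rep}
Up to a function of time, $p=p_H+p_{harm}$.
\end{proposition}

\begin{proposition}[Oscillation]\label{p.osc}
For all $j,k$,
\[
\big\|[p_H]_{jk}\big\|_{L^1(0,T)}\lesssim\jb{j-k}(Y_j+Y_k),\qquad\big\|[p_{harm}]_{jk}\big\|_{L^{8/7}(0,T)}\lesssim\jb{j-k}(Z_j+Z_k).
\]
\end{proposition}

\begin{proposition}[Bounds by the local energy]\label{p.grad}
If $\sup_k(z_k+A_k)\leq K$, then for all $j,k$ and $0<\delta<T$,
\[
\big\|[p]_{jk}\big\|_{L^{8/7}(0,T)}\leq C(K)\jb{j-k},\qquad\|\nabla p\|_{L^{3/2}(\delta,T;L^{9/8}(\cu_k))}\leq C(K,\delta).
\]
\end{proposition}

\subsection{The representation formula: proof of Proposition \ref{p.rep}}

Let a hat denote the Fourier transform in $(x_1,x_2)$, and put $m(\xi):=(i\xi,-|\xi|)\in\mathbb C^3$. Dot products are bilinear, so $m\cdot m=0$ and $m\cdot\bar m=2|\xi|^2$. For almost every $t$, the field
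\begin{equation}\label{e.G}
G:=\nabla(p-p_H)=g-\partial_tu+\Delta u
\end{equation}
is a divergence-free gradient in $L^2(\R^3_+)$. Hence $\widehat G=\kappa(t,\xi)\,m\,e^{-|\xi|x_3}$ for some scalar $\kappa$.

Multiply the transform of \eqref{e.G} by $\bar m\,e^{-|\xi|x_3}$ and integrate in $x_3$. The terms $g$ and $\partial_tu$ drop out, since they are orthogonal to gradients. Two integrations by parts give
\[
|\xi|\kappa=-\bar m\cdot\partial_3\widehat u|_{x_3=0}=m\cdot\partial_3\widehat u|_{x_3=0}.
\]
The last equality holds because $\partial_3u_3=-\partial_1u_1-\partial_2u_2$ vanishes on the boundary.

Now $(\partial_t-\Delta)(u-w)=-G$ and $m\cdot\widehat G=0$. So $|\xi|^{-1}m\cdot(\widehat u-\widehat w)$ is the transform of a strong $L^2$ solution of the heat equation with zero force, zero boundary values and zero initial values. It therefore vanishes, and $|\xi|\kappa=m\cdot\widehat b$. Since $\widehat\Gamma=|\xi|^{-1}e^{-|\xi|x_3}$, we obtain
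\begin{equation}\label{e.four}
\widehat{\nabla p_{harm}}=|\xi|^{-1}(m\cdot\widehat b)\,m\,e^{-|\xi|x_3}=\widehat G.
\end{equation}
This proves the proposition.\qed

\subsection{Estimates for the oscillation: proof of Proposition \ref{p.osc}}

\noindent\emph{Step 1: estimates at a fixed time.} We claim that
\begin{align}
[p_H]_{jk}&\lesssim\jb{j-k}\big((\cA\{F\}_{L^2})_j+(\cA\{F\}_{L^2})_k\big),\label{e.oscH}\\
[p_{harm}]_{jk}&\lesssim\jb{j-k}\big((\cB\{b\}_{L^{3/2}})_j+(\cB\{b\}_{L^{3/2}})_k\big).\label{e.osch}
\end{align}
Write each pressure as a sum $\sum_lp^l$. For $p_H$, the piece $p^l$ is generated by $F\mathbf 1_{\cu_l}$ and its reflection, and we set $\mu_l:=\|F\|_{L^2(\cu_l)}$, $\nu:=3$. For $p_{harm}$, it is generated by $b\mathbf 1_{\Sigma_l}$ with $l_3=0$, and we set $\mu_l:=\|b\|_{L^{3/2}(\Sigma_l)}$, $\nu:=2$. In both cases
\begin{equation}\label{e.piece}
\|p^l\|_{L^2(\cu_j^*)}\lesssim\jb{j-l}^{-\nu}\mu_l,\qquad|\nabla p^l(x)|\lesssim|x-l|^{-\nu-1}\mu_l\quad(x\in\R^3_+,\ |x-l|\geq5).
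\end{equation}
Indeed, the kernels are homogeneous of degree $-\nu$, and $|x-Jy|\geq|x-y|$ for $x,y\in\R^3_+$. This gives the second bound, and the first when $|j-l|\geq10$. When $|j-l|<10$, use the $L^2$ boundedness of $F\mapsto p_H$ in the first case. In the second case Young's inequality gives
\[
\|p^l(\cdot,x_3)\|_{L^2(\R^2)}\leq\|\nabla\Gamma(\cdot,x_3)\|_{L^{6/5}(\R^2)}\,\mu_l\lesssim x_3^{-1/3}\mu_l,
\]
which is square integrable near $x_3=0$.

From \eqref{e.piece} we deduce
\[
[p^l]_{jk}\lesssim\jb{j-k}\big(\jb{j-l}^{-\nu-1}+\jb{k-l}^{-\nu-1}\big)\mu_l.
\]
If $|j-l|\geq20\jb{j-k}$, this follows by integrating $\nabla p^l$ along segments from $\cu_j^*$ to $\cu_k^*$. Otherwise $\jb{j-l}+\jb{k-l}\lesssim\jb{j-k}$, and it follows from the first bound in \eqref{e.piece} on $\cu_j^*$ and on $\cu_k^*$. Summing over $l$ proves the claim. The estimate for $p_H$ in the proposition follows from \eqref{e.oscH} and \eqref{e.FY}.

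\smallskip
\noindent\emph{Step 2: the force.} For $q\in\{\frac98,\frac32\}$ we have
\begin{equation}\label{e.g}
\{\nabla p_H\}_{L^q}+\{g\}_{L^q}\lesssim\cA\{F\}_{W^{1,q}}.
\end{equation}
To see this on $\cu_j$, split $F=\chi_jF+(1-\chi_j)F$ in $\R^3_+$ before reflecting. For the first part, $F\mapsto p_H$ is bounded on $W^{1,q}(\R^3)$ by (C1). For the second, the kernel of $F\mapsto\nabla p_H$ is $O(|x-y|^{-4})$ and $|x-y|\geq\frac12$.

\smallskip
\noindent\emph{Step 3: the boundary term.} By odd reflection, $b(t)=N_ta+\int_0^tN_{t-s}g(s)\,ds$, where
\[
N_tf(y):=\int_{\R^3_+}\frac{x_3}{t}\,\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{3/2}}\,f(x)\,dx,\qquad y\in\partial\R^3_+.
\]
Young's inequality in $(x_1,x_2)$ and H\"older's inequality in $x_3$ give
\[
\|N_tf\|_{L^{3/2}(\R^2)}\lesssim\big\|t^{-3/2}x_3e^{-x_3^2/4t}\big\|_{L^3(0,\infty)}\|f\|_{L^{3/2}}\lesssim t^{-5/6}\|f\|_{L^{3/2}}.
\]
The kernel is also $O(|x-y|^{-4})$, uniformly in $t$. Using the first bound on $\cu_j^*$ and the second outside it, we find
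\[
\|N_tf\|_{L^{3/2}(\Sigma_j)}\lesssim t^{-5/6}(\cA\{f\}_{L^{3/2}})_j\qquad(0<t\leq1).
\]
As $t^{-5/6}\in L^{8/7}(0,1)$, Minkowski's inequality, \eqref{e.g} and \eqref{e.FY} yield
\[
\|b\|_{L^{8/7}(0,T;L^{3/2}(\Sigma_j))}\lesssim(\cA\alpha)_j+(\cA\cA Y)_j\lesssim Y_j.
\]
Inserting this in \eqref{e.osch} gives the estimate for $p_{harm}$.\qed

\subsection{Bounds by the local energy: proof of Proposition \ref{p.grad}}

By \eqref{e.F}, $F$ is bounded by $C(K)$ in $L^{4/3}(0,T;L^2(\cu_k))$. Also $Z\lesssim K$. The first estimate thus follows from \eqref{e.oscH} and Proposition \ref{p.osc}.

Let $q:=\frac98$. By \eqref{e.F} and \eqref{e.g}, $\nabla p_H$ and $g$ are bounded by $C(K)$ in $L^{3/2}(0,T;L^q(\cu_k))$. It follows that
\begin{equation}\label{e.w}
\sup_k\|w\|_{L^{3/2}(\delta,T;W^{2,q}(\cu_k))}\leq C(K,\delta).
\end{equation}
Indeed, after odd reflection, the contribution of $\chi_kg$ to $w$ is estimated by (C3). Those of $(1-\chi_k)g$ and $a$ are estimated directly, since the heat kernel and its first two derivatives are $O_\delta((1+|x|)^{-4})$ when $t\leq1$ and either $|x|\geq\frac12$ or $t\geq\delta$.

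It remains to check that, at almost every time,
\begin{equation}\label{e.gradharm}
\|\nabla p_{harm}\|_{L^q(\cu_k)}\lesssim\|w\|_{W^{2,q}(\cu_k^*)}+(\cB\{w\}_{W^{2,q}})_k.
\end{equation}
Split $b=\chi_kb+(1-\chi_k)b$ in \eqref{e.harm}. The second part gives the last term, because $|\nabla^2\Gamma(x)|\lesssim|x|^{-3}$ and $\|b\|_{L^1(\Sigma_l)}\lesssim\|w\|_{W^{2,q}(\cu_l)}$. Let $P$ be the Poisson integral of $\chi_kb$, which is the trace of $\chi_k\partial_3w$. As in \eqref{e.four}, the gradient of the first part is obtained from $\partial_3P$ by the tangential multiplier $-|\xi|^{-2}m\otimes m$. By (C1) and (C2), its norm in $L^q(\R^3_+)$ is $\lesssim\|\chi_k\partial_3w\|_{W^{1,q}}$. This proves \eqref{e.gradharm}. With \eqref{e.w} and the boundedness of $\cB$ on $\ell^\infty$, the proposition follows.\qed

\section{The a priori estimate and decay at infinity}\label{s.apriori}

Let $\phi(t,x)$ be smooth with bounded support in $x$. Multiplying \eqref{e.reg} by $2\phi u$ gives
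\begin{multline}\label{e.energy}
\int\phi|u(t)|^2+2\int_0^t\!\!\int\phi|\nabla u|^2\\
=\int\phi(0)|a|^2+\int_0^t\!\!\int|u|^2(\partial_s\phi+\Delta\phi)+(|u|^2v+2pu)\cdot\nabla\phi,
\end{multline}
with spatial integrals over $\R^3_+$. There are no boundary terms because $u$ has zero trace. Note that $|u|^2|v|=|u||F|$.

We first bound $A_k$ in terms of $z$. It matters that $Z$ enters with powers less than one, since $\cB$ is not bounded on $\ell^1$.

\begin{lemma}\label{l.A}
For all $k$, we have $A_k\lesssim Y_k+Z_k^{1/2}+Z_k^{9/10}$.
\end{lemma}

\begin{proof}
Let $e(t):=\|\chi_ku(t)\|_{L^2}$ and $e_*:=\sup_{[0,T]}e$, so that $A_k\leq e_*<\infty$. Take $\phi=\chi_k^2$ in \eqref{e.energy}. We may replace $p$ by $p-\bar p_k$, because $\int u\cdot\nabla\phi=0$. Since $|\nabla\phi|\lesssim\chi_k$, we obtain
\[
e_*^2\lesssim Y_k^2+Y_k+\int_0^Te\,\big(\|F\|_{L^2(\cu_k^*)}+[p_H]_{kk}+[p_{harm}]_{kk}\big)\,dt.
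\]
By \eqref{e.FY} and Proposition \ref{p.osc}, the integral is $\lesssim e_*Y_k+\|e\|_{L^8(0,T)}Z_k$. Moreover
\[
\|e\|_{L^8(0,T)}\leq e_*^{3/4}\|e\|_{L^2(0,T)}^{1/4}\lesssim e_*^{3/4}Y_k^{1/8}.
\]
As $Y\leq Z$, we get $e_*^2\lesssim Y_k^2+Z_k+e_*Y_k+e_*^{3/4}Z_k^{9/8}$. Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.apriori}]
Let $0<\ep\leq1$, and put
\[
z':=z\,\mathbf 1_{\{z>\ep\}},\qquad X:=\sum_kz_k'.
\]
The sum is finite, because $a$ has compact support and $u\in L^2(0,T;H^1(\R^3_+))$.

\smallskip
\noindent\emph{Step 1: the exceptional set.} Let $Y':=\cA z'$ and $Z':=Y'+\cB Y'$. Since $0\leq z-z'\leq\ep$, Lemma \ref{l.AB} gives
\begin{equation}\label{e.weak}
\begin{gathered}
Y\leq Y'+C\ep,\qquad Z\leq Z'+C\ep,\\
\sum_kY_k'\lesssim X,\qquad\#\{Z'>\tau\}\lesssim X/\tau\quad(\tau>0).
\end{gathered}
\end{equation}
Define $S:=\{k:Z_k'>\ep\}$. As $z'\leq Z'$, this set contains every $k$ with $z_k>\ep$. Let $S^*$ be the set of indices of the cubes whose closure meets the closure of a cube of $S$, and let $E:=S^*\setminus S$. By \eqref{e.weak} and Lemma \ref{l.A},
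\begin{equation}\label{e.good}
\#S^*\lesssim X/\ep,\qquad\text{and}\qquad Z_k\lesssim\ep,\quad A_k\lesssim\ep^{1/2}\quad\text{for }k\notin S.
\end{equation}
For $\gamma\in\{\frac12,\frac9{10}\}$ we also have
\[
\sum_{k\in S^*}(Z_k')^\gamma\leq\ep^\gamma\,\#S^*+\int_\ep^\infty\gamma\tau^{\gamma-1}\,\#\{Z'>\tau\}\,d\tau\lesssim\ep^{\gamma-1}X.
\]
Summing the bound of Lemma \ref{l.A} over $S^*$, we therefore find
\begin{equation}\label{e.sumA}
\sum_{k\in S^*}A_k\lesssim\ep^{-1/2}X.
\end{equation}

If $S$ is empty, then $X=0$ and \eqref{e.main} is trivial. Otherwise we choose $\phi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ on the cubes of $S$ and to $0$ on the cubes $\cu_k$ with $k\notin S^*$, such that $|\nabla\phi|+|\Delta\phi|\lesssim1$. For instance, mollify at scale $\frac14$ the indicator function of the $\frac13$-neighborhood of $\bigcup_{k\in S}\cu_k$. The derivatives of $\phi$ vanish on $\cu_k$ unless $k\in E$. We now estimate the right side of \eqref{e.energy} for this $\phi$ and $t\leq T$.

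\smallskip
\noindent\emph{Step 2: the terms without pressure.} By \eqref{e.FY} and \eqref{e.good},
\begin{equation}\label{e.flux}
\int_0^T\!\!\int|u|^2|\Delta\phi|+|u||F||\nabla\phi|\lesssim\sum_{k\in E}(TA_k^2+A_kY_k)\lesssim(T+\ep^{1/2})X.
\end{equation}

\smallskip
\noindent\emph{Step 3: the pressure term.} Proposition \ref{p.osc} and \eqref{e.good} show that, for $j,k\in E$,
\[
\|p-\bar p_k\|_{L^1(0,T;L^2(\cu_k))}\lesssim\ep,\qquad\|\bar p_j-\bar p_k\|_{L^1(0,T)}\lesssim\ep|j-k|.
\]
By Whitney's theorem (C5), the map $k\mapsto\bar p_k$ from $E$ to $L^1(0,T)$ extends to a map $k\mapsto c_k$ on $\Z^3$ with Lipschitz constant $\lesssim\ep$. Let $h(t,\cdot)$ be the continuous function which equals $c_k(t)$ at each lattice point $k$ and is affine in each variable on each unit cube. On $\cu_k$ we have $|\nabla h|+|h-c_k|\lesssim\sum_l|c_l-c_k|$, where $l$ runs over the vertices of $\cu_k$. Hence
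\[
\|\nabla h\|_{L^1(0,T;L^2(\cu_k))}\lesssim\ep\quad\text{for all }k,\qquad\|p-h\|_{L^1(0,T;L^2(\cu_k))}\lesssim\ep\quad\text{for }k\in E.
\]
Since $\int u\cdot\nabla(h\phi)=0$, we can write
\[
\int p\,u\cdot\nabla\phi=\int(p-h)\,u\cdot\nabla\phi-\int\phi\,u\cdot\nabla h.
\]
Together with \eqref{e.sumA}, this gives
\begin{equation}\label{e.work}
\int_0^T\Big|\int p\,u\cdot\nabla\phi\Big|\,dt\lesssim\ep\sum_{k\in S^*}A_k\lesssim\ep^{1/2}X.
\end{equation}

\smallskip
\noindent\emph{Step 4: absorption.} Insert \eqref{e.flux} and \eqref{e.work} in \eqref{e.energy}. Since $T\leq1$,
\[
X\leq\sum_{k\in S}\alpha_k+\int_0^T\!\!\int\phi\,(|u|^2+|\nabla u|^2)\lesssim\sum_{k\in S^*}(\alpha_k+\alpha_k^2)+(T+\ep^{1/2})X.
\]
In the last sum, the indices with $\alpha_k\leq\ep^2$ contribute at most $2\ep^2\#S^*\lesssim\ep X$. Thus
\[
X\leq C_1M_\ep(a)+C_1(T+\ep^{1/2})X
\]
with an absolute constant $C_1$. Choosing $T_0$ and $\ep_0$ so that $C_1(T_0+\ep_0^{1/2})\leq\frac12$ proves \eqref{e.main}.

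Finally, $\sup z\leq\ep+X$, and $\sup A\lesssim1+\sup z$ by Lemma \ref{l.A}. This is the first estimate in \eqref{e.cons}. The second follows from \eqref{e.good} and \eqref{e.main}.
\end{proof}

\section{Global existence of local energy weak solutions}\label{s.global}

\begin{proof}[Proof of Theorem \ref{t.main}]
Choose $a_n\in C^\infty_{c,\sigma}$ converging to $u_0$ in $L^2_{uloc}$. Let $(u_n,p_n)$ solve \eqref{e.reg} with data $a_n$ and $\eta=1/n$, the pressure being normalized to have mean zero on $\cu_0$. Write $v_n:=\omega_{1/n}*u_n$ and $\Omega_R:=(-R,R)^2\times(0,R)$ for integers $R\geq1$.

\smallskip
\noindent\emph{Step 1: uniform bounds.} We claim that for $0<\delta<T<\infty$, $\theta>0$ and $R\geq1$, uniformly in $n$ and $k$,
\begin{gather}
\sup_{t\leq T}\|u_n(t)\|_{L^2(\cu_k)}+\|\nabla u_n\|_{L^2(0,T;L^2(\cu_k))}\leq C(T),\label{e.u1}\\
\#\big\{j:\ \sup_{t\leq T}\|u_n(t)\|_{L^2(\cu_j)}>\theta\big\}\leq C(T,\theta),\label{e.u2}\\
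\|p_n\|_{L^{8/7}(0,T;L^2(\Omega_R))}\leq C(T,R),\qquad\|\nabla p_n\|_{L^{3/2}(\delta,T;L^{9/8}(\cu_k))}\leq C(T,\delta).\label{e.u3}
\end{gather}
The constants may depend on the sequence $(a_n)$.

The $a_n$ have compact support and form a Cauchy sequence in $L^2_{uloc}$. Hence $\sup_n\|a_n\|_{L^2(\cu_k)}$ is bounded and tends to zero as $|k|\to\infty$, so that $\sup_nM_\ep(a_n)<\infty$ for every $\ep>0$. For $T\leq T_0$ the claim now follows from Theorem \ref{t.apriori} and Proposition \ref{p.grad}.

For larger $T$, take an integer $\lambda$ with $\lambda^2T_0\geq T$. The pair
\[
\lambda u_n(\lambda^2t,\lambda x),\qquad\lambda^2p_n(\lambda^2t,\lambda x)
\]
solves \eqref{e.reg} with $\eta=1/(\lambda n)$. Its data $\lambda a_n(\lambda\,\cdot)$ again form a Cauchy sequence in $L^2_{uloc}$, so the bounds hold for it on $(0,T_0)$, once the mean of the pressure on $\cu_0$ is subtracted. Each dilated cube $\lambda\cu_k$ consists of $\lambda^3$ unit cubes, and scaling back proves the claim.

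\smallskip
\noindent\emph{Step 2: passage to the limit.} By \eqref{e.u1}, $u_n$ is bounded in $L^{10/3}((0,T)\times\Omega_R)$. By the equation, \eqref{e.F} and \eqref{e.u3}, $\partial_tu_n$ is bounded in $L^{8/7}(0,T;H^{-1}(\Omega_R))$. By \eqref{e.u3} and the Poincar\'e-Sobolev inequality, $p_n$ is bounded in $L^{3/2}((\delta,T)\times\Omega_R)$. The Aubin-Lions and Arzel\`a-Ascoli theorems and a diagonal argument give a subsequence such that, for all $\delta$, $T$ and $R$,
\begin{align*}
&u_n\to u\ \text{ and hence }\ v_n\to u&&\text{in }L^3((0,T)\times\Omega_R),\\
&u_n(t)\rightharpoonup u(t)&&\text{in }L^2(\Omega_R),\text{ uniformly for }t\in[0,T],\\
&\nabla u_n\rightharpoonup\nabla u&&\text{in }L^2((0,T)\times\Omega_R),\\
&p_n\rightharpoonup p&&\text{in }L^{3/2}((\delta,T)\times\Omega_R).
\end{align*}
The limit inherits the zero trace, the bound \eqref{e.u1} and the bound on $\nabla p$ in \eqref{e.u3}. It is weakly continuous in time in $L^2(\Omega_R)$, with $u(0)=u_0$. Passing to the limit in the equation gives (ii) of Definition \ref{def}. In \eqref{e.energy} with $\phi=\chi^2$ and $\chi$ as in (iv), the right side converges and the left side is lower semicontinuous. This gives (iv).

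\smallskip
\noindent\emph{Step 3: the initial data.} Take $\phi=\chi_k^2$ in \eqref{e.energy}. By \eqref{e.F}, \eqref{e.u1} and \eqref{e.u3}, the spatial integral of the flux terms is bounded in $L^{8/7}(0,1)$, uniformly in $n$. Letting $n\to\infty$, we get
\[
\|\chi_ku(t)\|_{L^2}^2\leq\|\chi_ku_0\|_{L^2}^2+C(k)\,t^{1/8}\qquad(0<t\leq1).
\]
With weak continuity, this implies $\chi_ku(t)\to\chi_ku_0$ in $L^2$ as $t\to0$. So (iii) holds.

\smallskip
\noindent\emph{Step 4: the solution stays in $\cL$.} Fix $t\geq0$. If $\|u(t)\|_{L^2(\cu_k)}>\theta$ for all $k$ in some finite set, then the same holds for $u_n(t)$ when $n$ is large, by weak lower semicontinuity. So \eqref{e.u2} shows that $u(t)$ belongs to
\[
\mathcal C_0:=\{f\in L^2_{uloc}:\ \|f\|_{L^2(\cu_k)}\to0\text{ as }|k|\to\infty\}.
\]
This is the $c_0$-sum of the spaces $L^2(\cu_k)$, and its dual is their $\ell^1$-sum. The sequence $u_n(t)$ is bounded in $\mathcal C_0$ and converges weakly on each cube, so it converges to $u(t)$ weakly in $\mathcal C_0$. Now $u_n(t)\in L^2_\sigma\subset\cL$, and $\cL$ is a closed subspace of $\mathcal C_0$, hence weakly closed. Therefore $u(t)\in\cL$. For the same reason $t\mapsto u(t)$ is weakly continuous, hence measurable, with values in this separable space. This completes the verification of (i).
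\end{proof}

\appendix

\section{Auxiliary tools}\label{s.tools}

\subsection{Classical results}

Below, $1<q,r<\infty$.

\begin{itemize}
\item[(C1)] A kernel on $\R^d$ that is smooth away from $0$, homogeneous of degree $-d$ and of mean zero on the unit sphere defines an operator of weak type $(1,1)$. A Fourier multiplier that is smooth away from $0$ and homogeneous of degree $0$ is bounded on $L^q(\R^d)$. See \cite[Chapters II and IV]{St}.

\item[(C2)] If $P$ is the Poisson integral of the trace of $W\in W^{1,q}(\R^3_+)$, then $\|\partial_3P\|_{L^q(\R^3_+)}\leq C_q\|W\|_{W^{1,q}(\R^3_+)}$. See \cite[Chapters V and VI]{St}.

\item[(C3)] The map $f\mapsto\int_0^te^{(t-s)\Delta}f(s)\,ds$ is bounded from $L^r(0,1;L^q(\R^3))$ to $L^r(0,1;W^{2,q}(\R^3))$. See \cite[Chapter 7]{LR}.

\item[(C4)] For data $a\in H^1_0\cap L^2_\sigma$ and force $f\in L^2((0,T)\times\R^3_+)$, the Stokes system in $\R^3_+$ with no-slip condition has a unique solution $(u,\nabla p)$ such that
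\[
\|u\|_{C([0,T];H^1_0)}+\|(\partial_tu,\nabla^2u,\nabla p)\|_{L^2L^2}\leq C_T(\|a\|_{H^1}+\|f\|_{L^2L^2}),
\]
where $C_T$ is nondecreasing in $T$. See \cite[Chapters III and IV]{So}.

\item[(C5)] A map from a subset of $\R^3$ into a Banach space with Lipschitz constant $L$ extends to $\R^3$ with Lipschitz constant at most $CL$, where $C$ is absolute. This is Whitney's construction \cite[Chapter VI]{St}; for Banach space values see \cite{JLS}.
\end{itemize}

\subsection{The regularized problem}

\begin{lemma}\label{l.reg}
System \eqref{e.reg} has a global solution which lies in the class of {\rm(C4)} for every $T<\infty$.
\end{lemma}

\begin{proof}
If $u\in H^1_0\cap L^2_\sigma$, then $v=\omega_\eta*u$ is divergence-free and $\|v\|_{W^{1,\infty}}\leq C_\eta\|u\|_{L^2}$. Hence
\[
\|(\omega_\eta*u)\cdot\nabla\tilde u\|_{L^2L^2}\leq C_\eta T^{1/2}\|u\|_{L^\infty L^2}\|\tilde u\|_{L^\infty H^1}.
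\]
By (C4) and the contraction principle in $C([0,T];H^1_0\cap L^2_\sigma)$, there is a solution on a time interval depending only on $\eta$ and $\|a\|_{H^1}$. It satisfies $\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u\|_{L^2}^2=\|a\|_{L^2}^2$, so $\|v\cdot\nabla u\|_{L^2L^2}\leq C_\eta\|a\|_{L^2}^2$ as long as it exists. By (C4), $\|u(t)\|_{H^1}$ stays bounded on bounded time intervals, and the solution continues for all time.
\end{proof}

\subsection{Two operators on sequences}

The last assertion below is a discrete form of an estimate of Sj\"ogren \cite{Sj} for Poisson integrals.

\begin{lemma}\label{l.AB}
The operators $\cA$ and $\cB$ are bounded on $\ell^\infty$, and $\cA$ is bounded on $\ell^1$. For $f\geq0$ and $\tau>0$,
\[
f\leq\cA f,\qquad\cA\cA f\lesssim\cA f,\qquad\#\{\cB f>\tau\}\lesssim\tau^{-1}\|f\|_{\ell^1}.
\]
\end{lemma}

\begin{proof}
The boundedness follows from the summability of $\jb k^{-4}$ on $\Z^3$ and of $\jb k^{-3}$ on $\Z^2$. The inequality $f\leq\cA f$ is clear. For any $l$, one of $|j-l|$ and $|l-k|$ is at least $|j-k|/2$. Hence $\sum_l\jb{j-l}^{-4}\jb{l-k}^{-4}\lesssim\jb{j-k}^{-4}$, which gives $\cA\cA f\lesssim\cA f$.

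For the last estimate, choose a kernel $\mathcal K$ as in (C1) with $\mathcal K(x)=|x|^{-3}$ for $x_3\geq0$. This is possible because the mean can be corrected on the lower hemisphere. Put the mass of $f$ below the boundary by setting
\[
\tilde f:=\sum_{k:\,k_3=0}f_k\mathbf 1_{\cu_k-(0,0,2)}.
\]
If $x\in\cu_j$ and $y\in\cu_k-(0,0,2)$ with $k_3=0$, then $x_3-y_3\geq1$ and $|x-y|\lesssim\jb{j-k}$. Thus $(\cB f)_j\lesssim\mathcal K*\tilde f$ on $\cu_j$. Since $\|\tilde f\|_{L^1}\leq\|f\|_{\ell^1}$, the weak type bound in (C1) concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AF} E. Acerbi and N. Fusco. Semicontinuity problems in the calculus of variations. \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.

\bibitem{BCT} Z. Bradshaw, M. Chernobai and T.-P. Tsai. Global Navier-Stokes flows in intermediate spaces. arXiv:2310.15142.

\bibitem{BKO} Z. Bradshaw, I. Kukavica and W. S. O\.za\'nski. Global weak solutions of the Navier-Stokes equations for intermittent initial data in half-space. arXiv:2012.15848.

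\bibitem{BKT} Z. Bradshaw, I. Kukavica and T.-P. Tsai. Existence of global weak solutions to the Navier-Stokes equations in weighted spaces. arXiv:1910.06929.

\bibitem{C} C. P. Calder\'on. Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$. \emph{Trans. Amer. Math. Soc.} 318 (1990), 179--200.

\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset. Weak solutions for Navier-Stokes equations with initial data in weighted $L^2$ spaces. arXiv:1906.11038.

\bibitem{H} E. Hopf. \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen. \emph{Math. Nachr.} 4 (1951), 213--231.

\bibitem{JLS} W. B. Johnson, J. Lindenstrauss and G. Schechtman. Extensions of Lipschitz maps into Banach spaces. \emph{Israel J. Math.} 54 (1986), 129--138.

\bibitem{KS} N. Kikuchi and G. Seregin. Weak solutions to the Cauchy problem for the Navier-Stokes equations satisfying the local energy inequality. \emph{Amer. Math. Soc. Transl. Ser. 2} 220 (2007), 141--164.

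\bibitem{LR} P. G. Lemari\'e-Rieusset. \emph{Recent developments in the Navier-Stokes problem}. Chapman \& Hall/CRC, 2002.

\bibitem{L} J. Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Le} J. L. Lewis. On very weak solutions of certain elliptic systems. \emph{Comm. Partial Differential Equations} 18 (1993), 1515--1537.

\bibitem{MMP} Y. Maekawa, H. Miura and C. Prange. Local energy weak solutions for the Navier-Stokes equations in the half-space. \emph{Comm. Math. Phys.} 367 (2019), 517--580. arXiv:1711.04486.

\bibitem{MMP2} Y. Maekawa, H. Miura and C. Prange. Estimates for the Navier-Stokes equations in the half-space for nonlocalized data. \emph{Anal. PDE} 13 (2020), 945--1010.

\bibitem{Sj} P. Sj\"ogren. Weak $L_1$ characterizations of Poisson integrals, Green potentials and $H^p$ spaces. \emph{Trans. Amer. Math. Soc.} 233 (1977), 179--196.

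\bibitem{So} H. Sohr. \emph{The Navier-Stokes equations. An elementary functional analytic approach}. Birkh\"auser, 2001.

\bibitem{St} E. M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.

\bibitem{U} S. Ukai. A solution formula for the Stokes equation in $\R^n_+$. \emph{Comm. Pure Appl. Math.} 40 (1987), 611--621.

\end{thebibliography}

\end{document}
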